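\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bG}{\bar G}
\newcommand{\bH}{\bar H}

\begin{document}

\title{Prime divisors of the subdegrees of almost simple primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a prime \emph{hidden} for a transitive permutation group if it divides the order of a point stabiliser but divides no subdegree. Bamberg, Giudici, Liebeck, Praeger and Saxl found the primitive groups of Lie type for which the defining characteristic is hidden. We treat all other primes, determining the hidden primes of the socle of every sufficiently large almost simple primitive group. Outside the actions on subsets, bisections, subspaces and cosets of parabolic subgroups, only two families have a hidden prime: $\PSL_2(2^f)$ of degree $2^{f-1}(2^f-1)$, and $F_4(q)$ on the cosets of $B_4(q)$.
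\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jordan \cite[\S18]{W}, a prime dividing the order of a point stabiliser in a finite primitive group also divides the order of the group induced on each nontrivial suborbit. Must it divide the length of some suborbit, that is, a \emph{subdegree}? We say that a prime $r$ is \emph{hidden} for a transitive group if $r$ divides the order of a point stabiliser but divides no subdegree. For $T\times T$ acting on a group $T$ the subdegrees are the class sizes of $T$, so this extends the classical question of which primes divide class sizes.

Bamberg, Giudici, Liebeck, Praeger and Saxl \cite[Theorem 1.3]{B} answered the question for groups of Lie type when $r$ is the defining characteristic. This was the main step in their classification of almost simple $\frac32$-transitive groups. The affine analogue, again in the defining characteristic, is studied in \cite{GLPST}. A group with a regular suborbit has no hidden primes, so the base size results of Burness, Guralnick and Saxl \cite{BGS11,BGS14,BGS17} settle many cases in which the stabiliser is small. They leave open the large stabilisers, and that is where hidden primes occur.

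In this paper we deal with all primes. Actions are considered up to permutation isomorphism. By a \emph{non-parabolic subspace action} of a classical group with natural module $V$ of dimension $n$ we mean one of the following, where $n\ge3$ in the linear and unitary cases, $n\ge4$ in the symplectic case and $n\ge5$ in the orthogonal case.
\begin{enumerate}
\item[(S1)] $\PSL_n(q)$ on decompositions $V=U\oplus W$ with $\dim U=k<n/2$.
\item[(S2)] The action on an orbit of nondegenerate subspaces $U$ of dimension $k\le n/2$, with $U$ not similar to $W=U^\perp$.
\item[(S3)] For $q$ even, $\Omega^\pm_{2m}(q)$ on nonsingular points, or $\Sp_{2m}(q)$ on quadratic forms of type $\epsilon$.
\end{enumerate}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be an almost simple primitive group with socle $L$, where $|L|>C$. Let $H$ be a point stabiliser in $L$, and let $r$ be a prime dividing $|H|$. Then one of the following holds:
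\begin{enumerate}
\item[(i)] $G$ has a subdegree divisible by $r$.
\item[(ii)] $L=A_n$, acting on $k$-subsets or on partitions into two equal parts.
\item[(iii)] $L$ is of Lie type in characteristic $p\ne r$, and $H$ is parabolic.
\item[(iv)] $L$ is classical, in a non-parabolic subspace action.
\item[(v)] $L=\PSL_2(q)$ with $q$ even, $H=D_{2(q+1)}$ and $r=2$.
\item[(vi)] $L=F_4(q)$, $H=B_4(q)$, and $r\neq3$ divides $q^2+q+1$.
\end{enumerate}
\end{theorem}

Case (v) comes from \cite{B}. The next result gives the exact conditions in the other cases. We write $S(X)$ for the group $\SL(X)$, $\SU(X)$, $\Sp(X)$ or $\Omega(X)$, as appropriate. In (S1) let $W_0$ be a subspace of codimension $2k$ in $W$. In (S2) let $W_0$ be the orthogonal complement in $W$ of a sum of $k$ hyperbolic planes. Such a subspace need not exist.

\begin{theorem}\label{exact}
Let $L,H,r$ be as in Theorem \ref{main}, with $r$ not the defining characteristic if $L$ is of Lie type. Then $r$ is hidden for $L$ exactly in the following cases:
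\begin{enumerate}
\item[(a)] $A_n$ acts on $k$-subsets and $r$ divides no $\binom ki\binom{n-k}i$ with $0\le i\le k$; or $A_{2k}$ acts on partitions into two equal parts and $r$ divides no $\binom ki$ with $0\le i\le k$.
\item[(b)] $H=P_J$ is parabolic, and $r$ divides none of the indices $|P_J:P_{J\cap J^w}|$, where $w$ runs over the distinguished double coset representatives in the Weyl group.
\item[(c)] {\rm(S1)} or {\rm(S2)} holds, $W_0$ exists, and $r$ does not divide $|S(W):S(W_0)|$.
\item[(d)] {\rm(S3)} holds, and $r$ does not divide $q^{2m-2}-1$ (nonsingular points) or $(q^m-\epsilon)(q^{m-1}+\epsilon)$ (forms).
\item[(e)] Theorem \ref{main}{\rm(vi)} holds.
\end{enumerate}
\end{theorem}

Case (e) occurs for every $q$. For instance, $F_4(2)$ of degree $69888$ has nontrivial subdegrees $272$, $2295$, $30600$ and $36720$, and the prime $7$ is hidden.

We record three consequences. The first concerns arbitrary primitive groups.

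\begin{cor}\label{allprim}
Let $G$ be a finite primitive group with socle $S$. Suppose that $r$ divides $|S_\alpha|$ and divides no subdegree of $G$. Then $G$ is almost simple, or acts in product action with an almost simple primitive component. The socle of this almost simple group has order at most $C$ or is as in Theorem \ref{main}{\rm(ii)--(vi)}.
\end{cor}

As observed in \cite[\S1]{B}, $r$ is hidden for $L$ if and only if $L=HN_L(P)H$, where $P\neq1$ is a Sylow $r$-subgroup of $H$. So we obtain the following extension of \cite[Corollary 1.7]{B} to all primes.

\begin{cor}
Let $L$ be simple of order greater than $C$, let $H$ be a maximal subgroup, and let $P\ne1$ be a Sylow $r$-subgroup of $H$. Then $L=HN_L(P)H$ if and only if one of Theorem \ref{exact}{\rm(a)--(e)} holds, or $r=2$ and $(L,H)$ is $(\Sp_{2m}(2),O^\pm_{2m}(2))$ or $(\PSL_2(2^f),D_{2(2^f+1)})$.
\end{cor}

When $q$ is odd, the index in Theorem \ref{exact}(c) is even. Together with \cite{B}, this gives the following.

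\begin{cor}
In Theorem \ref{main}, suppose that $|H|$ is even and all subdegrees of $G$ are odd. Then {\rm(ii)}, {\rm(iii)} or {\rm(v)} holds, or $L=\Sp_{2m}(2)$ acts on quadratic forms.
\end{cor}

These results stop short of a complete classification in three respects. We do not compute $C$. We do not consider primes which divide $|G_\alpha|$ but not $|L_\alpha|$. Affine groups, whose socle is regular, are not covered.

For small stabilisers we use a counting argument from \cite{B}, which is a form of the probabilistic method of Liebeck and Shalev \cite{LSh}. For large stabilisers counting is not enough. There we describe a two-point stabiliser in the ambient algebraic group, and realise it over $\mathbb F_q$ in several twisted forms. A hidden prime must survive in every form, and this is almost never possible.

\section{Basic lemmas}

Let $X$ be a transitive group with point stabiliser $H$. We write $m_r$ for the $r$-part of an integer $m$. The following facts are essentially \cite[Lemmas 2.1 and 2.6]{B}.

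\begin{lemma}\label{basic}
Suppose that $r$ is hidden for $X$.
\begin{enumerate}
\item[(i)] If $N\trianglelefteq H$, then every two-point stabiliser $H\cap H^g$ contains a Sylow $r$-subgroup of $N$.
\item[(ii)] $O_r(H)=1$.
\item[(iii)] If $x$ is an $r$-element or an $r$-subgroup of $H$, and $m$ conjugates of $x$ under $X$ lie in $H$, then $|x^X|\le m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit lengths of $N$ divide those of $H$, giving (i). By (i), $O_r(H)$ fixes every point, giving (ii). Also by (i), each $H\cap H^g$ contains a conjugate of $x$. The average over $g\in X$ of the number of such conjugates is $m^2/|x^X|$, giving (iii).
\end{proof}

The subdegrees of $G$ are multiples of those of its socle $L$. So to obtain Theorem \ref{main}(i) it is enough to show that $r$ is not hidden for $L$.

\begin{lemma}\label{small}
If $|H|^2$ is less than the size of every nontrivial class of $L$, then $L$ has no hidden primes. In particular this holds if $|H|$ is bounded and $|L|$ is large.
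\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}(iii).
\end{proof}

\section{The reduction to almost simple groups}

\begin{proof}[Proof of Corollary \ref{allprim}]
Since $S_\alpha\ne1$, the O'Nan--Scott Theorem shows that $G$ has a primitive component $G_1$ (possibly $G$ itself) which is almost simple or of diagonal type, and that $S$ is a power of the socle of $G_1$. By \cite[Lemma 3.1]{B}, $r$ divides no subdegree of $G_1$. In the diagonal case $r$ divides the order of a simple factor of $S$, contrary to \cite[Lemma 3.3]{B}. So $G_1$ is almost simple, and Theorem \ref{main} applies to it.
\end{proof}

From now on $G,L,H,r$ are as in Theorem \ref{main}. We may discard finitely many groups, including the sporadic ones.

\section{Alternating groups}

Let $L=A_n$. If $H$ is primitive on $n$ points and $n>12$, there is a regular suborbit \cite{BGS11}. On $k$-subsets the subdegrees are the numbers $\binom ki\binom{n-k}i$. On partitions into two parts of size $k$ they are the numbers $\binom ki^2$, halved if $i=k/2$. This gives the conditions in Theorem \ref{exact}(a).

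It remains to show that no prime is hidden on partitions into $\ell\ge3$ parts of size $k$. We specify a second partition by its $\ell\times\ell$ matrix of intersection sizes with the first.

Suppose that $r\le k$. Take the direct sum of $kI_{\ell-3}$ and the $3\times3$ circulant with first row $(r-1,1,k-r)$. Unless $(r,k)=(2,3)$ its columns are distinct, so the orbit of the base group $S_k^\ell$ has length $\bigl(r\binom kr\bigr)^3$. If $(r,k)=(2,3)$ the length is $36$. Intersecting with $A_n$ at most halves these lengths, so $r$ is not hidden.

Suppose that $r>k$, and choose $j\in\{\ell-1,\ell\}$ prime to $r$. Take the direct sum of $kI_{\ell-j}$ and $(k-1)I_j+Z$, where $Z$ is the matrix of a $j$-cycle. The two-point stabiliser in $S_n$ is an extension of an $r'$-group by a group of symmetries of a $2j$-gon. Its order is prime to $r$, so again $r$ is not hidden.

\section{Groups of Lie type: preliminaries}

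Let $L$ be of Lie type over $\mathbb F_q$, of characteristic $p$. If $r=p$, then Theorem \ref{main} follows from \cite[Theorem 1.3]{B}. So assume $r\ne p$. If $H=P_J$ is parabolic, the $p'$-parts of the subdegrees are the indices in Theorem \ref{exact}(b), by \cite[\S2.8]{Car}. So assume that $H$ is not parabolic.

Write $L=O^{p'}(\bG_\sigma)$, where $\bG$ is a simple adjoint algebraic group over $\bar{\mathbb F}_p$ and $\sigma$ is a Steinberg endomorphism. Either $L$ is classical of large dimension, or the rank is bounded and $q$ is large. Usually $H=L\cap\bH$ for a closed $\sigma$-stable subgroup $\bH$ with $\bH^\circ$ reductive. We use two standard devices.

\smallskip
\emph{Generic elements.} Let the rank be bounded, and let $L$ not be a Suzuki or Ree group. A closed subset of $\bG$ of dimension $d$ and bounded degree has $O(q^d)$ points fixed by $\sigma$; see \cite{LP}. A connected $\sigma$-stable subgroup $\bar X$ contains at least $cq^{\dim\bar X}$ elements of $L$, for some constant $c>0$. Hence a condition of bounded complexity that holds for generic $g\in\bar X$ holds for some $g\in\bar X\cap L$. All the conditions we use have complexity bounded independently of $p$. This is because the subgroups involved have boundedly many components and act on $\mathrm{Lie}(\bG)$ with bounded weights.

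\smallskip
\emph{Twisting.} By the Lang--Steinberg theorem, composing $\sigma$ with conjugation by an element of $\bH^\circ$ replaces $(L,H)$ by a conjugate pair. So we may alter the action of $\sigma$ on a $\sigma$-stable maximal torus of $\bH^\circ$ by any element of the Weyl group of $\bH^\circ$.

\smallskip
For semisimple $y\in\bH$ put $d(y)=\dim y^{\bG}$ and $d_H(y)=\dim y^{\bH}$.

\begin{lemma}\label{dim}
Let $x\in H$ be a nontrivial $r$-element. Then $r$ is not hidden in either of the following cases:
\begin{enumerate}
\item[(i)] The rank is bounded, $L$ is not a Suzuki or Ree group, and $2d_H(y)<d(y)$ for all $y\in x^L\cap H$.
\item[(ii)] $L$ is classical of large dimension $n$, the group $\bH$ is the stabiliser of a direct sum or tensor decomposition, $x$ has no eigenspace of dimension greater than $3n/4$, and $5d_H(y)\le2d(y)$ for all $y\in x^L\cap H$.
\end{enumerate}
\end{lemma}

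\begin{proof}
(i) The variety $x^{\bG}\cap\bH$ has bounded degree and is a finite union of $\bH^\circ$-classes \cite{Gu}. So $|x^L\cap H|=O(q^{(d(x)-1)/2})$, whereas $|x^L|\ge cq^{d(x)}$. Now use Lemma \ref{basic}(iii).

(ii) Here $d(x)\ge n^2/10$. A finite connected reductive group of dimension $d$ and rank at most $n$ has order $q^{d+O(n)}$, and has $q^{O(n)}$ classes \cite{LPy}. Also $|\bH:\bH^\circ|\le2^nn!$. Thus $|x^L|\ge q^{d(x)-O(n)}$ and $|x^L\cap H|\le q^{2d(x)/5+O(n\log n)}$, and Lemma \ref{basic}(iii) applies again.
\end{proof}

The next lemma covers subfield subgroups, including twisted ones. It uses the well-known description of their double cosets by conjugacy classes; compare \cite{Gow}.

\begin{lemma}\label{subfield}
Suppose that $H\le\bG_\tau$, where $\tau^s=\sigma$ with $s$ prime, and exclude ${}^3D_4(q^{1/3})<\mathrm P\Omega_8^+(q)$. Then some two-point stabiliser is a $p$-group.
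\end{lemma}

\begin{proof}
For $g\in L$, the group $H\cap g^{-1}Hg$ centralises $u=g^{-1}\tau(g)$. Let $\bar U$ be the unipotent radical of a $\tau$-stable Borel subgroup, and consider its quotient which is the product of the simple root groups. Choose $g\in\bar U_\sigma$ whose component on each $\tau$-orbit of simple roots is not fixed by $\tau$. Then $u$ has a nonzero coordinate in each orbit.

On each orbit either $\sigma$ is transitive, or the orbit has length $s=2$ and $\tau$ inverts the component of $u$. In both cases all coordinates of $u$ on the orbit are nonzero. So $u$ is regular unipotent, and its centraliser in the adjoint group $\bG$ is unipotent.
\end{proof}

\section{Classical groups}

Let $L$ be classical of dimension $n$, and let $\bar V$ be the natural module extended to $\bar{\mathbb F}_p$. Until \S\ref{subspace} we assume $n\ge7$ in the orthogonal case, and we exclude subspace actions. We follow Aschbacher's classes as described in \cite[Chapter 4]{KL}.

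\subsection{Classes $\C_5$, $\C_6$, $\C_9$, and dimension two}

Let $H\in\C_9$, with the action not isomorphic to a geometric one. By \cite{BGS14}, as stated in \cite[\S6.9]{B}, for large $L$ there is a regular suborbit unless $H=G_2(q)$ in $\Omega_7(q)$ or $\Sp_6(q)$, or $H={}^2B_2(q)$ in $\Sp_4(q)$. In the first case $q^6-1$ is a subdegree \cite{LPS}, and it is divisible by $r$. The second case is covered by Lemma \ref{subfield}. That lemma also covers $\C_5$ and the unitary subgroups in $\C_8$, apart from the orthogonal and symplectic subgroups of unitary groups, which appear in \S\ref{quad}.

If $H\in\C_6$ then $|H|\le n^{O(\log n)}$, and Lemma \ref{small} applies.

If $n=2$, only dihedral $H$ remain. For odd $r$ we have $O_r(H)\ne1$. For $r=2$, the group $H$ has at most $(q+3)/2$ involutions and $L$ has a single class of at least $q(q-1)/2$, so Lemma \ref{basic}(iii) applies. From now on $n\ge3$.

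\subsection{Classes $\C_2$ and $\C_3$ with at least three summands}\label{sums}

Let $u$ be a semisimple element of $\GL_n$, $\Sp_n$ or $O_n$, and let $\chi$ be the Brauer character of $\bar V$. Averaging over $v\in\langle u\rangle$, put
\[
a(u)=\operatorname{avg}\bigl(n^2-|\chi(v)|^2\bigr),\qquad b(u)=\operatorname{avg}\bigl(n-\chi(v^2)\bigr).
\]
The class of $u$ has dimension $a$, $(a+b)/2$ or $(a-b)/2$, respectively. In the last two cases, if $v$ has eigenvalues $e^{i\phi_j}$ then
\[
n^2-\chi(v)^2=\sum_{j,l}(1-\cos\phi_j\cos\phi_l)\ge n\sum_j\sin^2\phi_j=\tfrac n2\bigl(n-\chi(v^2)\bigr).
\]
Hence
\begin{equation}\label{ab}
0\le b\le 2a/n.
\end{equation}

Now let $\bH$ stabilise $\bar V=U_1\oplus\dots\oplus U_t$, where $t\ge3$ and $\dim U_i=m$. The sum is orthogonal if $\bG$ is symplectic or orthogonal. If $r=2$ and $H\in\C_2$, then $O_2(H)\ne1$. If $H\in\C_3$, then $H$ permutes the summands as a group of odd order $t$. So we may assume that every $r$-element $y$ of $H$ has odd order or fixes each $U_i$.

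Let $u$ be a lift of $y$, of odd order if $r$ is odd. Put $a_H=\operatorname{avg}(tm^2-\sum_i|\chi_i(v)|^2)$, where the sum is over the summands fixed by $v$, and $\chi_i$ is the character on $U_i$. Then $d_H(y)$ is $a_H$, $(a_H+b)/2$ or $(a_H-b)/2$ in the three cases. The Cauchy--Schwarz inequality gives $|\chi(v)|^2\le t\sum_i|\chi_i(v)|^2$, so $ta_H\le a$. Using \eqref{ab}, we find
\[
\frac{d_H(y)}{d(y)}\le\frac{m+2}{n+2}\ \text{ if $\bG$ is symplectic},\qquad
\frac{d_H(y)}{d(y)}\le\frac1t\ \text{ otherwise}.
\]
The ratio is less than $1/2$ unless $\bG$ is symplectic with $(m,t)=(2,3)$, and it is at most $2/5$ for large $n$.

For large $n$ we also need the element $x$ of Lemma \ref{dim}(ii). Suppose that $r$ divides the order, modulo scalars, of the group $S$ of an $m$-dimensional space. Then that group has an $r$-element with no eigenspace of dimension greater than $3m/4$, namely a block diagonal element with as many minimal blocks as possible. We use it on every summand. Otherwise either $O_r(H)\ne1$, or $H$ has an $r$-element moving more than half of the summands, and this element will do.

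There remains $L=\mathrm{PSp}_6(q)$ with $m=2$. For type $\Sp_2(q)\wr S_3$, take $x$ supported on one summand; then $d_H=2$ and $d=10$. For type $\Sp_2(q^3).3$ with $r\nmid q^2-1$, we have $d_H=6$ and $d=18$. If instead $r$ divides $q^2-1$, take $R$ of order $r$ in $\PSL_2(q^3)$. Its normaliser in $L$ has type $\GL_3^\pm(q).2$. So $R$ has $(\frac12+o(1))q^{12}$ conjugates, of which $(\frac12+o(1))q^6$ lie in $H$. Lemma \ref{basic}(iii) shows that $r$ is not hidden.

\subsection{Classes $\C_4$ and $\C_7$}

By \eqref{ab}, a semisimple class in a classical group of dimension $m$ has dimension between $\kappa^-a$ and $\kappa^+a$. Here $(\kappa^-,\kappa^+)$ is $(1,1)$, $(\frac12,\frac12+\frac1m)$ or $(\frac12-\frac1m,\frac12)$ for $\GL_m$, $\Sp_m$ or $O_m$.

If $u=u_1\otimes\dots\otimes u_t$ with factors of dimensions $m_i$, then $a(u)\ge(n/m_i)^2a(u_i)$ for each $i$. Hence
\[
\frac{d_H(u)}{d(u)}\le\frac1{\kappa^-}\sum_i\kappa_i^+\,\frac{m_i^2}{n^2},
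\]
where $\kappa^-$ refers to $\bG$ and $\kappa_i^+$ to the $i$th factor. We may exclude $\Sp_2\otimes\Sp_4$ and $\Sp_2\wr S_3$ in $\SO_8$: the first gives a subspace action under triality, and the second is not maximal. The bound is then less than $1/2$. Its largest values are $17/36$ for $\Sp_2\otimes O_3$ and $7/15$ for $\Sp_2\otimes\Sp_6$. For large $n$ it is at most $\frac14+o(1)$.

Suppose that $u$ permutes the factors nontrivially, each having dimension $m$. Then $|\chi(u)|\le n/m$, and so $a(u)\ge\frac12(1-m^{-2})n^2$. This gives $d(u)>2\dim\bH$, and $d(u)\ge\frac52\dim\bH$ for large $n$, except for $\Sp_2\wr S_3<\Sp_8$. In that case an element of order $2$ has $d_H\le5$ and $d\ge12$, while one of order $3$ has $d_H=6$ and $d\ge16$.

For large $n$, take $x$ in one factor as in \S\ref{sums}, or else take $x$ permuting the factors. Lemma \ref{dim} now applies in all cases.

\subsection{Two summands, or a form}\label{quad}

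Here $H$ stabilises one of two structures on $\bar V$. The first is a decomposition into two halves, given by a pair of idempotents $\{\varepsilon,1-\varepsilon\}$. The second is a symmetric or alternating form $\beta$, up to scalars. This covers the rest of $\C_2$, $\C_3$, $\C_5$ and $\C_8$.

We work in $\hat G=\GL_n$, $\Sp_n$ or $\SO_n$, and use hats for preimages in the quasisimple group $\hat L\le\hat G_\sigma$. Let $\bar N$ be the identity component of the group fixing $\varepsilon$ or $\beta$. The possibilities are in Table \ref{tab}. For $n=4$ the first three rows give subspace actions in dimension $5$ or $6$, so we assume $n\ge6$ in those rows.

\begin{table}[ht]
\caption{}\label{tab}
\begin{tabular}{lllcl}
\hline
$\hat G$&$\bar N$&$p$&$\dim V_i$&$K_i$\\
\hline
$\GL_n$&$\GL_{n/2}^2$&any&2&scalars\\
$\GL_n$&$\Sp_n$&any&2&$\SL_2$\\
$\Sp_n$&$\Sp_{n/2}^2$&any&4&$\SL_2$\\
$\SO_n$&$\GL_{n/2}$&any&4&$\SL_2$\\
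$\GL_n$&$\SO_n$&odd&1&$\pm1$\\
$\Sp_n$&$\GL_{n/2}$&odd&2&$\pm1$\\
$\SO_n$&$\SO_{n/2}^2$&odd&2&$\pm1$\\
$\SO_n$&$\SO_{n/2}^2$&2&4&no nontrivial elements of odd order\\
\hline
\end{tabular}
\end{table}

For $g\in\hat G$ put $z=(\varepsilon-\varepsilon^g)^2$, or define $z$ by $\beta^g(u,v)=\beta(zu,v)$. Every element that fixes both structures commutes with $z$.

Decompose $\bar V=V_1\oplus\dots\oplus V_\ell\oplus V_0$, compatibly with all the forms and with $\varepsilon$. For $i\ge1$ the block $V_i$ has the dimension in the table, and $\varepsilon$ splits it into equal halves. We take $V_0=0$, except that $\dim V_0=2$ in the fourth row when $n/2$ is odd. Let $D_i$ be $\GL(V_i)$, $\Sp(V_i)$ or $\SO(V_i)$. The group $\bar N$ is connected and transitive on these ordered decompositions. So by twisting we can make $\sigma$ induce any given permutation on $D_1,\dots,D_\ell$.

Let $g=(g_i)\in D_1\times\dots\times D_\ell$. Then $z$ acts on $V_i$ as a scalar $t_i=t(g_i)$, where $t$ is a nonconstant polynomial of bounded degree. This is clear if $\dim V_i\le2$. In the fourth row it holds because $\varepsilon$ and $\varepsilon^g$ lie in one factor of $\mathrm{End}(V_i)=M_2\otimes M_2$. In the third and last rows, $z$ scales the alternating form on each $2$-dimensional half, in one argument, and so is scalar there. The two scalars agree because $\varepsilon\varepsilon^g(1-\varepsilon)$ commutes with $z$ and is generically an isomorphism between the halves.

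For generic $g_i$, let $K_i$ be the group of isometries of $V_i$ (linear maps, if $\hat G=\GL_n$) that fix both structures. It lies in the group shown in the table. In the case of forms this is immediate. In the other cases $\varepsilon$ and $\varepsilon^g$ generate a copy of $M_2$ on $V_i$, and $K_i$ lies in its commutant. In the last row, an element of odd order in $K_i$ lies in two generic maximal tori of $\SO_4$, and so is trivial.

Assume that $r$ is hidden, and write $K=H\cap H^g$.

\smallskip
\emph{Large $n$.} Let $j=\ell-1$ or $\ell-2$. Let $\sigma$ permute $D_1,\dots,D_j$ cyclically and fix the other $D_i$. Choose $g_1\in(D_1)_{\sigma^j}$, and let $g_2,\dots,g_j$ be its images under powers of $\sigma$. Choose the remaining components so that $g\in\hat L$; they can correct the determinant or spinor norm.

The scalars $t_1,\dots,t_j$ are the successive images of $t_1$ under $t\mapsto t^{\pm q}$, with a fixed sign. The other eigenvalues of $z$ lie in $\mathbb F_{q^2}$. So $t_1,\dots,t_j$ are distinct from each other and from the other eigenvalues, provided that $t_1$ avoids $O(jq^{j/2})$ values. Each value is taken by a proportion $O(q^{-j})$ of the elements $g_1$, so such a choice exists.

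The subgroup of $\hat K$ fixing both structures then preserves each of $V_1,\dots,V_j$ and the sum of the other blocks. Hence it embeds in
\[
\GL_4^\pm(q^j)\times\GL_{10}^\pm(q).
\]
The quotient of $\hat K$ by this subgroup has order at most $4$, or is a group of pairs of multipliers and has exponent dividing $q^2-1$. So a Sylow $r$-subgroup of $K$ has bounded sectional rank.

Let $e$ be the order of $q$ modulo $r$. The $r$-rank of $H$ is at least $n/(4e)-3$. Since $K$ contains a Sylow $r$-subgroup of $H$, it follows that $e>24$ for large $n$. As $r$ divides $|K|$, we deduce that $e$ divides $24j$. This holds for two consecutive values of $j$, a contradiction.

\smallskip
\emph{Bounded $n$.} Let $\hat N=\hat L\cap[\bar N,\bar N]$. This is normal in $\hat H$ and has order divisible by $r$. Take $g\in\hat L$ generic in the identity component of $(\prod D_i)\cap\SL_n$. An element of $\hat K\cap\hat N$ conjugates $z$ to $z$, to $1-z$, or to a scalar multiple of $z$. For generic $t_i$ only the first is possible. So the element fixes both structures and every block, and acts on $V_i$ as an element of $K_i$. By Lemma \ref{basic}(i), $\hat K\cap\hat N$ contains a Sylow $r$-subgroup of $\hat N$.

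In the last four rows let $\sigma$ act as an $\ell$-cycle. Then $\hat K\cap\hat N$ has order at most $2$, or $p=2$ and it is a $2$-group. This is a contradiction.

Now consider the first four rows. If $r\nmid q^2-1$, let $\sigma$ fix every block. Then each prime dividing $|\hat K\cap\hat N|$ divides $p(q^2-1)$, a contradiction. If $r$ divides $q^2-1$, let $\sigma$ act as an $\ell$-cycle. An $r$-element of $\hat K\cap\hat N$ is then either trivial on $V_1\oplus\dots\oplus V_\ell$, or fixes no nonzero vector of this space, which has dimension at least $6$. But $\hat N$ has a subgroup $\SL_2(q)$ containing an element $y$ of order $r$ with $\operatorname{rank}(y-1)\le4$, and this rank is $4$ if $V_0\ne0$. No conjugate of $y$ can lie in $\hat K\cap\hat N$, a final contradiction.

\subsection{Graph automorphisms}

The extra maximal subgroups are listed in \cite[\S6.10]{B}. For $\PSL_n(q)$ they are parabolic or give (S1). For $\Sp_4(q)$ with $q$ even, the non-parabolic ones are torus normalisers with $O_r(H)\ne1$.

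Let $L=\mathrm P\Omega_8^+(q)$. If $H=G_2(q)$, then $H<\Omega_7(q)<L$, so $q^6-1$ is a subdegree. The subgroups of order $O(q^4)$ are covered by Lemma \ref{small}. There remains $\bH=A_2T_2.2$. Here $\mathrm{Lie}(\bG)/\mathrm{Lie}(\bH)$ is a sum of six modules, each a natural or dual $A_2$-module tensored with a character of $T_2$. If $y\in\bH^\circ$ has $d_H(y)=4$ or $6$, it has two or three distinct eigenvalues on each summand. So $d(y)-d_H(y)$ is at least $6$ or $12$, respectively. An involution outside $\bH^\circ$ has $d_H=7$ and $d=16$. Thus Lemma \ref{dim}(i) applies.

\subsection{Subspace actions}\label{subspace}

We prove the conditions in Theorem \ref{exact}(c) and (d). For (S3) they follow from the known subdegrees \cite{BHS,LPS}. For nonsingular points, the nontrivial subdegrees are $q^{2m-2}-1$ and numbers among $q^{m-1}(q^{m-1}\pm1)$. For forms they are $(q^m-\epsilon)(q^{m-1}+\epsilon)$ and, if $q>2$, $q^{m-1}(q^m-\epsilon)$.

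Consider (S2). Suppose first that $W_0$ exists and that $r$ divides $|H|$ but not $|S(W):S(W_0)|$. The order formulae show that $r$ is odd and prime to the order of the isometry group of $U$. So $S(W_0)$ contains a Sylow $r$-subgroup of $H$. Any other point $U'$ projects to a subspace of $W$ of dimension at most $k$. By Witt's Lemma this subspace lies in a sum of $k$ hyperbolic planes. So a conjugate of $S(W_0)$ fixes $U$ and $U'$, and $r$ is hidden.

For the converse, let $j$ be the smaller of $k$ and the Witt index of $W$. Let $\phi:U\to W$ be linear with totally singular image of dimension $j$. The graph of $\phi$ is isometric to $U$, and so is a point of the action. Its stabiliser in the normal subgroup $S(W)$ of $\hat H$ is the pointwise stabiliser of $\operatorname{im}\phi$. This is a $p$-group extended by $S(W_1)$, where $W_1$ is the complement in $W$ of $j$ hyperbolic planes. Hence no prime dividing $|S(W):S(W_1)|$ other than $p$ is hidden. If $j=k$, this is what we need.

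If $j<k$, then $W_1$ is anisotropic. The index is then divisible by every prime $r\ne p$ dividing $|S(W)|$, unless $W$ has type $O_4^-$ and $r$ is an odd divisor of $q+1$. In that case $k\ge2$ and $q$ is large. An anisotropic binary quadratic form is then a difference of two nondegenerate forms of either prescribed type. So we may instead take $\operatorname{im}\phi$ to be an anisotropic plane, with the graph still isometric to $U$. The stabiliser in $S(W)$ is now $\Omega_2^+(q)$, and its index is divisible by $r$. Finally, every prime dividing $|H|$ divides $|S(W)|$, or else $k=n/2$ and we may exchange $U$ and $W$.

The proof for (S1) is the same. A second decomposition gives $k$ vectors of $W$ and $k$ functionals on $W$, and a conjugate of $S(W_0)$ fixes them all. For the converse, use the graphs of maps $\phi:U\to W$ and $\psi:W\to U$ with $\operatorname{im}\phi\le\ker\psi$ and with ranks adding up to $\min(2k,n-k)$.

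\section{Exceptional groups of Lie type}

By \cite[Theorem 8]{LS03}, a non-parabolic $H$ has bounded order, or is a subfield or twisted subgroup, or is $L\cap\bH$ for a known reductive subgroup $\bH$ of positive dimension. Lemmas \ref{small} and \ref{subfield} deal with the first two possibilities. For the third, the subgroups are listed in \cite{LSS,LS04}; see also \cite[\S7]{B}. We use the lower bounds for semisimple classes in \cite[\S2.3]{BT}.

\subsection{The small twisted groups}

If $L={}^2B_2(q)$, then $O_r(H)\ne1$.

Let $L={}^2G_2(q)$. For odd $r$, a class of $r$-elements has size at least $q^6/2$ and meets $H$ in $O(q^2)$ elements. For $r=2$, either $O_2(H)\ne1$ or $|H|=O(q)$, while the class of involutions has size of order $q^4$.

Let $L={}^2F_4(q)$. Then $H$ is a torus normaliser or has type $\SU_3(q)$, $\mathrm{PGU}_3(q)$, ${}^2B_2(q)\wr2$ or $\Sp_4(q)$. A nontrivial semisimple class has size at least $cq^{18}$ and meets $H$ in $O(q^8)$ elements. In all these cases Lemma \ref{basic} applies.

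Let $L={}^3D_4(q)$. Nontrivial semisimple elements have $d\ge16$, and $d\ge18$ if their order is odd. If $\bH^\circ$ is a torus, $A_2$ or $A_2T_2$, then $d_H\le7$. If $\bH^\circ=A_1^4$, then $d_H\le8$, and $O_2(H)\ne1$ for odd $q$. There remains $H=G_2(q)$. The variety $\Spin_8/G_2$ consists of pairs of unit octonions, with $G_2$ acting diagonally. A generic pair generates a quaternion algebra, whose pointwise stabiliser is $\SL_2$. So $|G_2(q):\SL_2(q)|=q^5(q^6-1)$ is a subdegree, and it is divisible by $r$.

\subsection{Reduction to large subgroups}

For the remaining groups we use the following consequence of \cite[Theorems 7--9]{BGS17}.

\begin{theorem}\label{bgs}
Let $\bG$ be exceptional, and let $\bH$ be a non-parabolic maximal closed subgroup of positive dimension, or the normaliser of a maximal torus. Then $\bH\cap\bH^g=1$ for generic $g$, unless $(\bG,\bH^\circ)$ is one of the following, up to a graph automorphism:
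\begin{enumerate}
\item[(I)] $(E_8,D_8)$, $(E_7,A_7)$, $(E_6,C_4)$, $(F_4,A_1C_3)$, $(G_2,A_1\tilde A_1)$;
\item[(II)] $(E_8,A_1E_7)$, $(E_7,A_1D_6)$, $(E_6,A_1A_5)$;
\item[(III)] $(E_7,T_1E_6)$, $(E_6,T_1D_5)$;
\item[(IV)] $(E_6,F_4)$, $(F_4,D_4)$, $(F_4,B_4)$, $(G_2,A_2)$.
\end{enumerate}
In {\rm(I)} with $p$ odd, the generic intersection is an elementary abelian $2$-group. In {\rm(I)} with $p=2$, only $A_7$ and $A_1\tilde A_1$ can be exceptions.
\end{theorem}

Two subgroups need separate mention. The subgroup $F_4<E_8$ for $p=3$ was found later \cite{CST}; there $d_H\le48$ and $d\ge112$.

The other is $B_2B_2.2<F_4$ for $p=2$, which arises when $G$ contains a graph automorphism. There $d_H\le16$, and $d\ge36$ unless the centraliser of $y$ has type $B_3T_1$ or $C_3T_1$. In that case $d=30$, and the roots of the centraliser are those orthogonal to some root. Every root of $F_4$ is orthogonal to a root of $B_2B_2$, so $d_H\le14$. Lemma \ref{dim}(i) applies to both subgroups.

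It remains to treat (I)--(IV). We assume that $r$ is hidden. Thus for each $g\in L$ we have a Sylow $r$-subgroup $P$ of $H$ inside $H\cap H^g$. Put $Q=(q^2-1)_r$. We often use the formulae
\[
|F_4(q):D_4(q)|=q^{12}(q^4+1)(q^8+q^4+1),\qquad
|F_4(q):{}^3D_4(q)|=q^{12}(q^4-1)(q^8-1).
\]
They show that
\begin{equation}\label{d4}
\min\bigl(|D_4(q)|_r,\ |{}^3D_4(q)|_r\bigr)<|Y|_r\quad\text{whenever $Y\ge F_4(q)$ and $r$ divides $|Y|$.}
\end{equation}

\subsection{Case (I)}

If $p$ is odd, Theorem \ref{bgs} gives a contradiction, since a Sylow $2$-subgroup of $H$ is nonabelian.

If $p=2$, then $r$ is odd and an element $y\in H$ of order $r$ lies in a maximal torus of $\bH^\circ$. The numbers $d(y)$ and $d_H(y)$ count roots, so we may compute them in the corresponding complex group. There $\bH^\circ$ is the connected centraliser of an involution $\theta$ whose trace on the Lie algebra is $-\operatorname{rank}\bG$. If $\mathfrak c$ is the Lie algebra of $C(y)$, then
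\[
d(y)-2d_H(y)=\operatorname{rank}\bG+\operatorname{tr}(\theta|\mathfrak c).
\]
This is positive unless $\theta$ inverts a maximal torus of $C(y)^\circ$. Such a torus contains $y$, which $\theta$ centralises, and this would force $y^2=1$. So Lemma \ref{dim}(i) applies.

\subsection{Case (II)}

Here $\bH$ is the normaliser of a long root subgroup $A\cong\SL_2$.

\begin{lemma}\label{gen}
Let $D$ be simple of type $D_4$, with a root subgroup $A\cong\SL_2$. Then $\langle A,A^g\rangle=D$ for generic $g\in D$.
\end{lemma}

\begin{proof}
A proper connected subgroup containing $A$ is reducible on one of the three $8$-dimensional modules. So after applying triality it fixes a singular point, a singular line, a nonsingular point, or a nondegenerate subspace of dimension $3$ or $4$. These form orbits $Y$ of dimensions $6$, $9$, $7$, $15$ and $16$.

As an $A$-module, the $8$-space is the orthogonal sum of a trivial $4$-space and a $4$-space made of two natural modules. So the fixed loci $Y^A$ have dimensions $2$, $1$, $3$, $3$ and $0$. The set of $g$ for which $A$ and $A^g$ have a common fixed point in $Y$ has codimension at least $\dim Y-2\dim Y^A$, which is positive in each case.
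\end{proof}

If $r=2$, then $Z(A)\le O_2(H)$. So let $r$ be odd. Take a subsystem subgroup $D$ of type $D_4$ containing $A$. Its centraliser $\bar M$ has type $D_4$, $A_1^3$ or $T_2$, for $\bG=E_8$, $E_7$ or $E_6$. After twisting, $D$ is $\sigma$-stable and we may choose $g\in D\cap L$ as in Lemma \ref{gen}. The group $P$ acts on each of $A$ and $A^g$ as a subgroup of $\mathrm{PGL}_2(q)$, and the kernel of the combined action lies in $\bar M$. Hence
\[
|H|_r\le Q^2\,|\bar M_\sigma|_r.
\]

For $E_7$, twist so that $\bar M_\sigma$ has type $A_1(q)^3$. Then $|H|_r\le Q^5$. But $|H|_r>1$ and $|H|_r\ge Q^7$, a contradiction.

For $E_6^\epsilon(q)$, twist so that $|\bar M_\sigma|=(q-\epsilon)^2$. If $r$ divides $q-\epsilon$, then $|H|_r\le Q^4$, whereas $|H|_r\ge Q^6$. Otherwise $|H|_r\le Q^2$, whereas $|H|_r\ge Q^4$ and $|H|_r>1$.

For $E_8$, the group $W(E_7)$ induces triality on $\bar M$. So we can make $\bar M_\sigma$ of type $D_4(q)$ or ${}^3D_4(q)$ as we wish. If $Q=1$, this contradicts \eqref{d4}. If $Q>1$, use $|H|_r\ge Q^4|F_4(q)|_r$.

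\subsection{Case (III)}

Let $Z$ be the central torus $T_1$ of the Levi subgroup $\bH^\circ$. Choose $j$ mutually orthogonal roots in the corresponding unipotent radical, where $j=3$ for $E_7$ and $j=2$ for $E_6$. Let $\bar X$ be the product of their root subgroups $\SL_2$. Its centraliser $\bar M$ has type $D_4$ or $A_3T_1$, respectively.

The torus $Z$ acts with weight $1$ on each of the chosen roots. For generic $g\in\bar X$, the tori $Z$ and $Z^g$ therefore generate $\mathrm{PGL}_2$ in each factor of the adjoint quotient of $\bar X$. The cross-ratios of their fixed points on the projective line differ from factor to factor, so no two factors are linked. Hence $\langle Z,Z^g\rangle\ge\bar X$, and
\[
\bH^\circ\cap(\bH^\circ)^g\le\bar M.
\]
The Weyl group of $\bH^\circ$ is transitive on ordered $j$-tuples of such roots. So after twisting, $\sigma$ permutes the factors of $\bar X$ in any way we wish.

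For $E_7$, a $3$-cycle induces triality on $\bar M$. So $\bar M_\sigma$ can be of type $D_4(q)$ or ${}^3D_4(q)$. For odd $r$ we have $P\le\bar M_\sigma$, contrary to \eqref{d4}. For $r=2$ we get $|E_6^\epsilon(q)|_2\le2\,|{}^3D_4(q)|_2$, which is false.

For $E_6^\epsilon(q)$ and $r=2$ we have $O_2(H)\ne1$, so let $r$ be odd. The transposition of the two roots is induced by changing four signs in $W(D_5)$, and this acts as $-1$ on $A_3$. So $\bar M_\sigma$ can be of type $A_3^\delta(q)$ times a torus of order $q\pm1$, for either sign $\delta$. Choose $\delta$ with $r\nmid q^3-\delta$. Then $|H|_r\le Q^2(q^4-1)_r$. This is false, since $H$ has a subgroup of type $D_5^\epsilon(q)$, of order divisible by $(q^2-1)(q^4-1)(q^6-1)(q^8-1)$, and $|H|_r>1$.

\subsection{Case (IV)}

We use the Albert algebra $J$ with a frame of idempotents $e_1,e_2,e_3$, whose pointwise stabiliser in $F_4$ is $D_4$. See \cite{GPR} for the facts on $J$ in all characteristics.

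\smallskip
\emph{$F_4<E_6$.} The points are lines in $J$, and $\bH$ is the stabiliser of $\langle1\rangle$. A generic element $g$ of the torus $C_{\bG}(D_4)^\circ$ moves this line to $\langle\sum a_ie_i\rangle$ with generic $a_i$. So $\bH\cap\bH^g=D_4$. Twisting by $W(F_4)$ gives both $D_4(q)$ and ${}^3D_4(q)$ as two-point stabilisers, contrary to \eqref{d4}.

\smallskip
\emph{$D_4.S_3<F_4$.} The points are frames. (The rank and permutation character of these actions are found in \cite{La25}.) Let $\bar M=\SL_3$ be a subsystem subgroup of $\bH^\circ$. It is the pointwise stabiliser of a subalgebra $J_0\cong M_3(\bar{\mathbb F}_p)$ in which the $e_i$ are the diagonal idempotents. Its centraliser $\tilde A_2$ acts on $J_0$ by conjugation.

For generic $g\in\tilde A_2$, the components of $e_1^g$ and $e_2^g$ in each $2$-dimensional Peirce space of $J_0$ are linearly independent. Thus an element fixing both frames pointwise fixes $J_0$. So $\bar M$ has index at most $6$ in $\bH^\circ\cap\bH^g$.

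Since $-1\in W(D_4)$, we can twist to make $\bar M_\sigma=\SL_3^\delta(q)$ for either sign $\delta$. Choose $\delta$ with $(q^3-\delta)_r\le2$. The normal subgroup $N=\bH^\circ_\sigma$ of $H$ then satisfies $|N|_r\le Q\cdot12_r$. But $|N|$ is divisible by $r$ and by $(q^2-1)(q^6-1)$. As $(q^6-1)_r\ge8$ if $r=2$ and $(q^6-1)_r\ge9$ if $r=3$, this is a contradiction.

\smallskip
\emph{$A_2.2<G_2$.} The points may be identified with the hyperplanes of type $\epsilon$ in the $7$-dimensional orthogonal space \cite{LPS}. Each singular vector of the base hyperplane defines a second point, with the same stabiliser in $\SL_3^\epsilon(q)$. Some singular vector has a Sylow $p$-subgroup as its stabiliser. So there is a subdegree divisible by $(q^2-1)(q^3-\epsilon)$, and hence by $r$.

\smallskip
\emph{$B_4<F_4$.} This action was studied by Lawther \cite{La99}. We recall how to find the subdegrees. The points are the primitive idempotents $f$ of $J$ over $\mathbb F_q$, and $H=\Spin_9(q)$ fixes $e=e_1$.

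If the coefficient of $e$ in $f$ is nonzero, then $f$ is determined by this coefficient and its component in the $16$-dimensional spin module. The orbits of $H$ on nonzero spinors have lengths
\[
q^7(q^8-1),\qquad(q^8-1)(q^3+1),\qquad q^3(q^4-1)(q^8-1),
\]
and each of these lengths occurs as a subdegree, except the first when $q=2$.

Otherwise $f$ consists of one of the $q^4(q^4+1)$ primitive idempotents orthogonal to $e$, together with a singular or zero vector in an $8$-dimensional module for its stabiliser $\Spin_8^+(q)$. This gives the subdegrees
\[
q^4(q^4+1),\qquad q^4(q^8-1)(q^3+1).
\]

So the primes dividing some subdegree are exactly those dividing $q(q^8-1)(q^3+1)$. Since $|H|=q^{16}(q^2-1)(q^4-1)(q^6-1)(q^8-1)$, the hidden primes are exactly the divisors of $q^2+q+1$ other than $3$.

\medskip
This completes the proofs of Theorems \ref{main} and \ref{exact}.

\end{document}
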